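\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\OG}{\mathrm O}
\newcommand{\bS}{\mathbf S}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Tessellations induced on the Enriques lattice]
{Tessellations induced on the Enriques lattice by even hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the even unimodular hyperbolic lattice of rank $n$. Brandhorst and Shimada studied the tessellations induced by primitive embeddings of $L_{10}(2)$ into $L_{26}$. We replace $L_{26}$ by an arbitrary even hyperbolic lattice and show that exactly $245$ tessellations arise. The finest of them are precisely the $13$ that come from $L_{26}$, and no other lattice gives a new chamber of finite volume. All $245$ are induced from $L_n$ if and only if $n\ge 42$.
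\end{abstract}

\maketitle

\section{Introduction}

Borcherds' method \cite{Bor} studies a hyperbolic lattice by embedding it into a larger one and cutting its positive cone with the mirrors of the larger lattice. For $n\equiv 2 \bmod 8$, write $L_n$ for the even unimodular lattice of signature $(1,n-1)$. In the case of an Enriques surface, the lattice to be embedded is $L_{10}(2)$, that is, $L_{10}$ with its form doubled. The usual target is $L_{26}$. The aim of this paper is to find out what happens for all other targets.

Fix a positive cone $\PP$ of $L_{10}$, with stabilizer $\OG(L_{10},\PP)$. Let $L$ be an even hyperbolic lattice of any rank and discriminant, and let $\iota\colon L_{10}(2)\hookrightarrow L$ be a primitive embedding. The mirrors of the $(-2)$-vectors of $L$ cut out a locally finite family $\FF(\iota)$ of hyperplanes of $\PP$; mirrors that contain or miss $\PP$ are discarded. We call $\FF(\iota)$ the \emph{tessellation induced} by $\iota$. Its \emph{chambers} are the closures in $\PP$ of the components of the complement of these hyperplanes, and their volume is measured in the hyperbolic space $\PP/\mathbb R_{>0}$. The tessellation is \emph{simple} if its stabilizer in $\OG(L_{10},\PP)$ is transitive on the chambers. It is \emph{refined} by $\FF(\iota')$ if $\FF(\iota)\subset\FF(\iota')$.

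For $L=L_{26}$, the following was obtained by machine computation.

\begin{theorem}[Brandhorst--Shimada \cite{BS1}]\label{thm:BS}
The primitive embeddings $L_{10}(2)\hookrightarrow L_{26}$ form $17$ classes under $\OG(L_{10})\times\OG(L_{26})$. Exactly one class, named {\tt infty}, has no $(-2)$-vector in its orthogonal complement. Each of the other $16$ induces a simple tessellation whose chambers have finite volume and finitely many walls.
\end{theorem}

Shimada \cite{Sh2} has since shown, also by computer, that the tessellation of {\tt infty} is simple. Our first result covers every ambient lattice, and shows that $L_{26}$ is universal among them.

\begin{theorem}\label{thm:main}
Let $\iota$ range over the primitive embeddings of $L_{10}(2)$ into all even hyperbolic lattices.
\begin{enumerate}
\item Up to $\OG(L_{10},\PP)$, there are exactly $245$ induced tessellations $\FF(\iota)$. They are listed in Tables~\ref{tab:I} and~\ref{tab:II}, and all of them are simple.
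\item An induced tessellation is refined by no other induced tessellation if and only if it is induced from $L_{26}$. There are $13$ such classes, given in Table~\ref{tab:max}. In particular, every induced tessellation is refined by one induced from $L_{26}$.
\item For a chamber $D$ of $\FF(\iota)$, the following are equivalent:
\begin{enumerate}
\item $D$ has finite volume;
\item $D\ne\PP$, and $D$ has finitely many walls;
\item $\FF(\iota)=\FF(\iota')$ for a primitive embedding $\iota'\colon L_{10}(2)\hookrightarrow L_{26}$ that is not of type {\tt infty}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lclll}
\text{type}&\rho&\text{name}&|G|&w\\ \hline
E_8+A_1&9&\texttt{12A}&2^{14}\cdot3^5\cdot5^2\cdot7&3^5\cdot5^2\cdot7\\
D_9&9&\texttt{12B}&2^{15}\cdot3^4\cdot5\cdot7&3^4\cdot5\cdot7\\
E_7+A_2+A_1&10&\texttt{20A}&2^{11}\cdot3^5\cdot5\cdot7&3^5\cdot5\cdot7\\
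\bar D_8+2A_1&10&\texttt{20B}&2^{16}\cdot3^2\cdot5\cdot7&3^2\cdot5\cdot7\\
A_9+A_1&10&\texttt{20C},\ \texttt{20D}&2^{9}\cdot3^4\cdot5^2\cdot7&3^4\cdot5^2\cdot7\\
E_6+A_4&10&\texttt{20E}&2^{10}\cdot3^5\cdot5^2&3^5\cdot5^2\\
2D_5&10&\texttt{20F}&2^{15}\cdot3^2\cdot5^2&3^2\cdot5^2\\
D_6+A_3+2A_1&11&\texttt{40A}&2^{14}\cdot3^3\cdot5&3^3\cdot5\\
\bar A_7+2A_2&11&\texttt{40B},\ \texttt{40C}&2^{10}\cdot3^4\cdot5\cdot7&3^4\cdot5\cdot7\\
2A_5+A_1&11&\texttt{40D},\ \texttt{40E}&2^{10}\cdot3^4\cdot5^2&3^4\cdot5^2\\
2D_4+4A_1&12&\texttt{96A}&2^{18}\cdot3^3&3^2\\
4A_3&12&\texttt{96B},\ \texttt{96C}&2^{15}\cdot3^5&3^4\\
16A_1&16&\texttt{infty}&&
\end{array}
\]
\caption{The finest induced tessellations}\label{tab:max}
\end{table}

\noindent{\bf Explanation of Table~\ref{tab:max}.}
An induced tessellation is encoded by a subset of $L_{10}/2L_{10}$, its \emph{root set}. The first two columns give the type and the rank of this set, as defined in Section~\ref{ss:class}. The third column gives the names used in \cite{BS1} for the embeddings that induce the tessellation. The number $|G|$ is the product of the entries \texttt{volindex} and \texttt{gD} of \cite[Table~1.2]{BS1}, and $w$ is the odd part of the order of the Weyl group of the type. These two columns are used in Section~\ref{ss:proofmain}.

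\medskip
Our second result gives the exact rank that a unimodular lattice needs in order to produce the whole list.

\begin{theorem}\label{thm:42}
All $245$ tessellations are induced by primitive embeddings into $L_n$ if and only if $n\ge42$.
\end{theorem}

There is no primitive embedding for $n<26$, since the orthogonal complement must have rank at least $10$. So the tessellations induced from $L_n$ are now known for every $n\ne34$. For $n=34$ we prove that the tessellation of type $15A_1$ is missing, but we do not determine the exact list.

The reduction modulo $2$ that we use is Nikulin's root invariant \cite{Nik2}. When $L$ is the N\'eron--Severi lattice of the $K3$ cover of an Enriques surface, Proposition~\ref{prop:dict} below, and with it the simplicity of the tessellation, is known; see \cite[Section~3]{BG1}. The same short argument works for any $L$. The lattice $M$ in its proof is taken from \cite{BS2}. The connected root sets occur in \cite{BG2}, and the root sublattices of $L_{10}$, which have rank at most $9$, were classified in \cite{Sh1}. The first seven rows of Table~\ref{tab:max} give the nef cones of the Enriques surfaces with finite automorphism group, found by Nikulin \cite{Nik2} and Kondo \cite{Kon}. Theorem~\ref{thm:main}(3) extends their list of cones to ambient lattices that need not come from a $K3$ surface. Apart from the results quoted from \cite{BS1}, our proofs need no computer.

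\medskip
\noindent{\bf Notation.}
A \emph{root} is a $(-2)$-vector, $\RR(L)$ is the set of roots of $L$, and root lattices are negative definite. We put $\bS:=L_{10}(2)$, so that $\bS^\vee=\frac12L_{10}$. We put $V:=L_{10}/2L_{10}$ and write $\bar u\in V$ for the class of $u\in L_{10}$. The space $V$ carries the quadratic form $q(\bar u):=\ip{u,u}_{L_{10}}/2\bmod2$, with polar form $b$. A vector $x\in V$ is \emph{singular} if $q(x)=0$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:42}}

\subsection{Finite quadratic forms}
For an even lattice $M$, let $q_M$ be the discriminant form on $A(M):=M^\vee/M$. We use the following facts from \cite{Nik1}. Primitive embeddings of $M$ into an even unimodular lattice with orthogonal complement $Q$ are obtained by gluing along the isomorphisms $q_Q\cong-q_M$. The signature and $q_M$ determine the genus of $M$, and $q_M$ determines the signature modulo $8$. Subject to this congruence, an even lattice with given signature and discriminant form exists whenever the rank exceeds the minimal number of generators of the group.

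Let $U$ be a quadratic space over $\F_2$, and let $Z$ be the radical of its polar form. We put
\[
m:=\dim Z,\qquad 2g:=\dim U/Z .
\]
The form $q$ is linear on $Z$. If $q|_Z=0$, the Arf invariant of $U/Z$ gives $U$ a \emph{sign}, which is multiplicative under orthogonal sums. The sign of $V$ is $+$.

For $g\le4$, let $\Lambda_g$ be a space of dimension $5-g$ on which $q$ is a non-zero linear form. Its isometry group is the affine group of
\[
\Aff_g:=\{x\in\Lambda_g\mid q(x)=1\},
\]
an affine space of dimension $4-g$. The space $U$ embeds into $V$ if and only if one of the following mutually exclusive conditions holds:
\begin{itemize}
\item[(I)] $g\le4$, and $Z$ embeds isometrically into $\Lambda_g$;
\item[(II)] $q|_Z=0$, $m=5-g$, and $U$ has sign $+$.
\end{itemize}
Indeed, write $U=N\oplus Z$ with $N$ non-degenerate. Then $Z$ has to be placed in a Lagrangian subspace, with respect to $b$, of the $(10-2g)$-dimensional space $N^\perp$. A Lagrangian with $q\ne0$ exists if and only if $g\le4$, and one with $q=0$ exists if and only if $N$ has sign $+$. By Witt's theorem, the embedding of $U$ is unique up to $\OG(V)$.

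The reduction $\OG(L_{10},\PP)\to\OG(V)$ is surjective \cite{BP}. Hence every non-singular vector of $V$ lifts to a root, and every non-zero singular vector lifts to a primitive isotropic vector.

\subsection{Root sets}

\begin{definition}
A \emph{root set} is a subset $\Phi=\xi(\RR(K))$ of $V$, where $K$ is a root lattice, possibly zero, and $\xi\colon K\to V$ is a homomorphism with $q(\xi(v))=\ip{v,v}/2\bmod2$. We put
\[
\Delta(\Phi):=\{r\in\RR(L_{10})\mid\bar r\in\Phi\}.
\]
\end{definition}

Two non-proportional roots of $K$ have product $0$ or $\pm1$. So they are orthogonal if and only if their images are. Moreover, if $x,y\in\Phi$ and $b(x,y)=1$, then $x+y\in\Phi$.

\begin{proposition}\label{prop:dict}
Let $\iota\colon\bS\hookrightarrow L$ be a primitive embedding into an even hyperbolic lattice. There is a unique root set $\Phi=\Phi(\iota)$ such that $\FF(\iota)$ consists of the mirrors of $\Delta(\Phi)$. The reflections in these mirrors extend to isometries of $L$. Every root set is of the form $\Phi(\iota)$.
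\end{proposition}

\begin{proof}
Write $x\in L$ as $x=u/2+v$ with $u\in L_{10}$ and $v\perp\bS$. In $L\otimes\Q$, the norm of $u/2$ is the integer $\ip{u,u}_{L_{10}}/2$. Hence $v^2$ is an integer congruent to $q(\bar u)$ modulo $2$. Thus the vectors $v$, with the form doubled, make up an even negative-definite lattice $P$. As $\iota$ is primitive, $\xi(v):=\bar u$ is a well-defined homomorphism $P\to V$. Then $\Phi:=\xi(\RR(P))$ is a root set.

A root $x$ of $L$ contributes to $\FF(\iota)$ exactly when $(u/2)^2<0$. If $(u/2)^2=-2$, then $v=0$ and $x\in\bS$, but $\bS$ has no roots. So $(u/2)^2=v^2=-1$, and $u\in\Delta(\Phi)$. Conversely, let $r\in\Delta(\Phi)$ and choose $v\in\RR(P)$ with $\xi(v)=\bar r$. Then $r/2+v$ and $r/2-v$ are orthogonal roots of $L$. The product of their reflections preserves $\bS$ and acts on it as the reflection in $r$. Uniqueness of $\Phi$ holds because non-singular vectors lift to roots.

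Finally, given $(K,\xi)$, put
\begin{equation}\label{eq:M}
M:=\{\,u/2+v\in\bS^\vee\oplus K(1/2)\mid u\in L_{10},\ v\in K,\ \bar u=\xi(v)\,\}.
\end{equation}
This is an even hyperbolic lattice containing $\bS$ primitively, and for it $P=K$.
\end{proof}

The group $W$ generated by the reflections in $\Delta(\Phi)$ preserves $\Delta(\Phi)$. By the standard theory of reflection groups, $W$ acts simply transitively on the chambers. It is generated by the reflections in the walls of one chamber $D$, and $\Delta(\Phi)$ is the union of the $W$-orbits of the roots defining these walls. In particular, every induced tessellation is simple. Furthermore, the classes of induced tessellations correspond to the $\OG(V)$-orbits of root sets, and refinement corresponds to inclusion.

\subsection{Classification of root sets}\label{ss:class}
Join $x,y\in\Phi$ by an edge if $b(x,y)=1$. The connected components of $\Phi$ are the images of the irreducible components of $\RR(K)$.

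Suppose first that $K$ is irreducible. The kernel of $K/2K\to V$ consists of singular vectors of the radical of $K/2K$. In the usual coordinates, this radical is as follows.
\begin{itemize}
\item It is zero for $A_{2g}$, $E_6$, $E_8$, and it is a non-singular line for $E_7$.
\item For $A_{2g+1}$, it is spanned by $(1,\dots,1,-1,\dots,-1)$, on which $q=g+1\bmod2$.
\item For $D_n$ with $n\ge3$, it is spanned by the singular vector $z:=2e_1$ and, if $n$ is even, by $(1,\dots,1)$, on which $q=n/2\bmod2$.
\end{itemize}
If $K=D_n$ and $\xi(z)=0$, then $\xi(e_i+e_j)=\xi(e_i-e_j)$, and we replace $K$ by $A_{n-1}$ without changing $\Phi$. This applies to $A_3=D_3$. By triality, it also applies to $D_4$ whenever the kernel is non-zero. After these replacements the kernel is zero, except that it may have order $2$ for $A_{4k-1}$ and $D_{4k}$ with $k\ge2$. We mark these exceptions with a bar.

If $\det K$ is odd, then $K/2K$ has sign $+$ exactly when $\det K\equiv\pm1\bmod8$. In the remaining cases of type $A$ or $D$, a sublattice $A_{2g}$ spans a complement of the radical. In particular, $A_{10}$ has $g=5$ and sign $-$, so it does not occur. Neither do $A_n$ and $D_n$ for $n\ge11$, which contain it. The type $D_{10}$ does not occur because it has $g=4$ and $m=2$. What remains is Table~\ref{tab:conn}.

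\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|lll|ll}
&\multicolumn{3}{c|}{q|_Z=0}&\multicolumn{2}{c}{q|_Z\ne0}\\
g&m=0&m=1&m=2&m=1&m=2\\ \hline
0&&&&A_1&\\
1&A_2^-&A_3^-&D_4^-&&\\
2&A_4^-&D_5^-&&A_5&D_6\\
3&A_6^+,\ \bar A_7^+,\ E_6^-&A_7^+,\ D_7^+,\ \bar D_8^+&D_8^+&E_7&\\
4&A_8^+,\ E_8^+&D_9^+&&A_9&
\end{array}
\]
\caption{Connected root sets, with the invariants and signs of their spans}\label{tab:conn}
\end{table}

In each of these cases $\ker\xi$ contains no $(-4)$-vector, so $\xi$ is injective on $\RR(K)/{\pm1}$. Types in the same cell of the table therefore have different cardinalities, and the type is an invariant of the set.

From now on we present an arbitrary root set $\Phi$ by a lattice $K$ that has one summand from Table~\ref{tab:conn} for each component. Then $\RR(K)/{\pm1}\to\Phi$ is bijective. The \emph{type} of $\Phi$ is the sum of the types of its components, and its \emph{rank} is $\rho:=\operatorname{rank}K$. We write $U$ for the span of $\Phi$, and $Z,g,m$ for the invariants of $U$.

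\begin{proposition}\label{prop:count}
There are $245$ root sets up to $\OG(V)$, namely those of Tables~\ref{tab:I} and~\ref{tab:II}.
\end{proposition}

\begin{proof}
Let $U_i,Z_i,g_i$ be the data of the components. Since the $U_i$ are mutually orthogonal, we have $g=\sum g_i$, $Z=\sum Z_i$, and
\begin{equation}\label{eq:U}
U=\Bigl(\bigoplus U_i\Bigr)\Big/\ker\Bigl(\bigoplus Z_i\to Z\Bigr).
\end{equation}
A component $D_8$ leaves no room for other components, because $g+m\le5$. For every other type, each isometry of $Z_i$ is induced by an automorphism of the component. This is trivial if $\dim Z_i\le1$, and for $D_4$ and $D_6$ one uses diagram automorphisms.

By \eqref{eq:U} and Witt's theorem, the orbit of $\Phi$ is therefore determined by the isometry class of $Z$ together with the subspaces $Z_i$, labelled by their types. Conversely, take any such data in which the lines labelled $A_1$ are distinct. Then \eqref{eq:U} defines a root set, provided that (I) or (II) holds.

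\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|p{8.2cm}|c|c}
$g$&configurations $\Phi'$&orbits&total\\ \hline
0&$\emptyset$&32&32\\ \hline
1&$A_2$&10&10\\
 &$A_3$, $D_4$&16&32\\ \hline
2&$A_4$, $2A_2$, $D_4+A_2$, $2D_4$&5&20\\
 &$D_5$, $A_3+A_2$, $D_4+A_3$, $2A_3$ ($Z_1=Z_2$), $2A_3$ ($Z_1\ne Z_2$)&6&30\\
 &$A_5$&8&8\\
 &$D_6$&9&9\\ \hline
3&$A_6$, $\bar A_7$, $E_6$, $A_7$, $D_7$, $\bar D_8$, $\{A_4,D_5,D_6\}+\{A_2,A_3\}$,\newline
  $jA_3+(3-j)A_2$ ($0\le j\le3$)&3&48\\
 &$E_7$, $A_5+A_2$, $A_5+A_3$&4&12\\ \hline
4&$A_8$, $E_8$, $A_9$, $\{A_6,\bar A_7,E_6,E_7\}+A_2$,\newline
  $2A_4$, $A_5+A_4$, $2A_5$, $\{A_4,A_5\}+2A_2$, $4A_2$&2&26
\end{tabular}
\medskip
\caption{The $227$ root sets of kind (I). Braces indicate a choice. The third column counts the orbits of subsets $X$ for each $\Phi'$.}\label{tab:I}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
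\begin{tabular}{c|l|c}
$g$&types&total\\ \hline
2&$D_4+A_3$, $2D_4$&2\\
3&$D_8$, $D_4+A_4$, $D_5+A_3$, $D_5+D_4$&4\\
4&$D_9$, $E_6+A_3$, $D_5+A_4$, $2D_5$, $jA_3+(4-j)A_2$ ($1\le j\le4$)&8\\
5&$E_6+A_4$, $A_6+2A_2$, $\bar A_7+2A_2$, $A_4+3A_2$&4
\end{tabular}
\medskip
\caption{The $18$ root sets of kind (II)}\label{tab:II}
\end{table}

In case (II), the components are taken from the left part of Table~\ref{tab:conn}, the product of their signs is $+$, and the $Z_i$ span a space of dimension $5-g$. Going through the partitions $g=\sum g_i$ gives Table~\ref{tab:II}. For each entry the configuration of the $Z_i$ is unique.

In case (I), we embed $Z$ into $\Lambda_g$. This embedding is unique up to the affine group of $\Aff_g$. The components of type $A_1$ form an arbitrary subset $X$ of $\Aff_g$. The rest $\Phi':=\Phi\setminus X$ is subject only to $\sum g_i=g$ and to the condition that each $Z_i$ embeds into $\Lambda_g$. This gives the second column of Table~\ref{tab:I}. The configuration of these $Z_i$ is unique except for $2A_3$. It remains to count the subsets $X$ modulo the stabilizer of the configuration.
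\begin{itemize}
\item For $\Phi'=\emptyset$ and $A_2$, we count the subsets of $\F_2^4$ and $\F_2^3$ up to affine equivalence. There are $32$ and $10$ of them \cite{Har}.
\item For $A_3$, the space $\Aff_1$ is divided into four parallel lines. The stabilizer permutes them arbitrarily, and the kernel of this action swaps the points on any even number of them. Each of the $15$ multisets of intersection numbers of $X$ with the lines gives one orbit, except that $\{1,1,1,1\}$ gives two.
\item For $D_4$, the space $\Aff_1$ is divided into two parallel planes, which can be exchanged and translated independently. Each of the $15$ unordered pairs of intersection numbers gives one orbit, except that $\{2,2\}$ gives two: the two lines may or may not be parallel.
\item For $g=2$, the stabilizers acting on the four points of $\Aff_2$ are, in the order of the rows, $\mathfrak S_4$, the dihedral group of order $8$, $\mathfrak S_3$, and $\mathfrak S_2\times\mathfrak S_2$.
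\item For $g=3$, the two points of $\Aff_3$ can be exchanged unless a component $A_5$ or $E_7$ marks one of them. For $g=4$ there is one point.
\end{itemize}
The total is $227+18=245$.
\end{proof}

We record two consequences of the tables:
\begin{equation}\label{eq:rank}
\rho\ge13\ \Longrightarrow\ g=0,\qquad\qquad \rho\ge11\ \Longrightarrow\ g+m=5 .
\end{equation}
Both are clear in case (II). In case (I), the rank of $\Phi'$ is at most $0,4,8,9,10$ for $g=0,\dots,4$. Moreover $|X|\le2^{4-g}$, and $|X|\le2^{3-g}$ if $Z\ne\Lambda_g$. This proves \eqref{eq:rank}. In particular, a root set containing $13$ mutually orthogonal vectors has $g=0$. Hence the root set $\Aff_0$, of type $16A_1$, is maximal.

\begin{proposition}\label{prop:contain}
Each type in Table~\ref{tab:max} is the type of a unique orbit of root sets. Every root set is contained in one of these.
\end{proposition}

\begin{proof}
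A root set with $2^{4-g}$ components $A_1$ is of kind (I) with $X=\Aff_g$. By Table~\ref{tab:I}, it is determined by its type, unless the type is $2A_3+4A_1$. This covers eight types of Table~\ref{tab:max}. The other five occur only in Table~\ref{tab:II}.

Let $\Phi$ be of kind (I). We may enlarge $X$ to $\Aff_g$, and then it suffices to find a root subsystem of the right type.
\begin{itemize}
\item If $g=0$, then $\Phi$ has type $16A_1$.
\item If $g=1$, use $A_2\subset A_3\subset D_4$ and $D_4+8A_1\subset2D_4+4A_1$.
\item If $g=2$ and $\Phi'$ is connected, then $\Phi\subset D_6+4A_1\subset D_6+A_3+2A_1$. Otherwise $\Phi\subset2D_4+4A_1$. Both configurations of $2A_3$ are obtained, since each line in the radical of $D_4$ is the radical of some $A_3\subset D_4$.
\item If $g=3$ and $\Phi'$ is disconnected, then $\Phi\subset D_6+A_3+2A_1$; note that $2A_3\subset D_6$. For $E_6$ and $E_7$, use $E_7+2A_1\subset E_8+A_1$. The remaining cases lie in $\bar D_8+2A_1$, where the two Weyl group orbits of subsystems $A_7\subset D_8$ give $A_7$ and $\bar A_7$.
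\item If $g=4$, then $\Phi'$ lies in $E_8$, $A_9$, $E_7+A_2$ or $2A_5$. Here the sublattice $A_7\subset E_7$ has index $2$ and so gives $\bar A_7$.
\end{itemize}

For kind (II), we have $D_8\subset D_9$, $jA_3+(4-j)A_2\subset4A_3$ and $A_6+2A_2\subset\bar A_7+2A_2$. Both $E_6+A_3$ and $3A_2+A_4$ lie in $E_6+A_4$. All remaining entries lie in $2D_5$. To get the required dimension of $Z$, choose each $A_3$ inside an $A_4\subset D_5$, so that its span does not contain $\xi(z)$, and note that the radical of $D_4\subset D_5$ does contain $\xi(z)$.
\end{proof}

\subsection{Extremal root sets}
Let $f\in V$ be a non-zero singular vector, and let $e\in L_{10}$ be a primitive isotropic lift. The lattice $e^\perp/\Z e$ is isomorphic to $E_8$, and its roots up to sign correspond bijectively to the non-singular vectors of $f^\perp/\F_2f$. So the image of $\Phi\cap f^\perp$ defines a root subsystem $\Phi_f$ of $E_8$.

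\begin{definition}
A root set $\Phi$ is \emph{extremal} if $\Phi_f$ has rank $8$ for every non-zero singular vector $f$.
\end{definition}

\begin{proposition}\label{prop:ext}
If a chamber $D$ of $\FF(\iota)$ satisfies {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:main}{\rm(3)}, then $\Phi=\Phi(\iota)$ is extremal.
\end{proposition}

\begin{proof}
All products in this proof are taken in $L_{10}$. We first show that the stabilizer of $D$ in $\OG(L_{10},\PP)$ is finite. In case (a), this follows from discreteness. In case (b), pick $r\in\Delta(\Phi)$. Then $r+2e\in\Delta(\Phi)$ for every isotropic $e\in r^\perp$, and such vectors $e$ span $r^\perp\otimes\Q$. Hence $\Delta(\Phi)$ spans $L_{10}\otimes\Q$. So do the finitely many roots defining the walls of $D$, and the stabilizer permutes them faithfully.

Now suppose that $\Phi_f$ has rank less than $8$, and lift $f$ to a primitive isotropic vector $e$ in the closure of $\PP$. Choose $a\in2L_{10}\cap e^\perp$, not proportional to $e$, that is orthogonal to $\Delta(\Phi)\cap e^\perp$. The isometry
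\[
\tau(x):=x+\ip{x,e}a-\ip{x,a}e-\tfrac12\ip{a,a}\ip{x,e}e
\]
has infinite order and is trivial on $V$. It fixes $e$ and each root in $\Delta(\Phi)\cap e^\perp$. It also preserves the convex cone
\[
H:=\{y\in\PP\mid\ip{y,y}>2\ip{y,e}^2\}.
\]
If $y\in\PP$ is orthogonal to a root $r$, then the Gram determinant $2\ip{y,e}^2-\ip{r,e}^2\ip{y,y}$ of $y,e,r$ is non-negative. So only mirrors with $\ip{r,e}=0$ meet $H$. Consequently, for general $y\in H$, no member of $\FF(\iota)$ separates $y$ from $\tau(y)$. Thus $\tau$ stabilizes a chamber. Since all chambers are congruent, this is a contradiction.
\end{proof}

The next proposition is the main step towards Theorem~\ref{thm:main}(3).

\begin{proposition}\label{prop:rigid}
An extremal root set is maximal, and it is not of type $16A_1$.
\end{proposition}

\begin{proof}
Let $\Phi$ be extremal, and let $\Psi=\xi(\RR(K))$ be a root set containing it. Let $f$ be a non-zero singular vector, and let $x\in\Psi\cap f^\perp$. We claim:
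\begin{itemize}
\item[$(*)$] If the component of $\Psi_f$ containing the class of $x$ is the image of a subsystem of $\RR(K)$ of type $A$, then $x\in\Phi$ or $x+f\in\Phi$.
\end{itemize}
An irreducible simply laced root system is of type $A$ exactly when no root is non-orthogonal to three mutually orthogonal roots. This property passes to the image, so the component in question is of type $A$. Both $\Phi_f\subset\Psi_f$ have rank $8$, and a system of type $A$ has no proper subsystem of the same rank. Hence $\Phi_f$ contains the component, which proves $(*)$. Note that the components of $\Psi_f$ are the images of the components of $\Psi\cap f^\perp$.

Now let $x\in\Psi$, let $C$ be its component, and let $U_C$ be the span of $C$. We show that $x\in\Phi$. In the first four cases, we find $f$ to which $(*)$ applies and for which $x+f\notin\Psi$.

\emph{Types $A_n$ and $\bar A_7$.} There are $256$ non-singular vectors in $x^\perp$, while $|\Psi|\le121$ by Proposition~\ref{prop:contain}. Take a non-singular $y\in x^\perp\setminus\Psi$ and put $f:=x+y$.

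\emph{Types $D_n$ and $\bar D_8$.} Singular vectors span $V$, so some singular $f$ has $b(f,\xi(z))=1$. For each $i<j$, exactly one of $\xi(e_i\pm e_j)$ is orthogonal to $f$. Hence $C\cap f^\perp$ comes from a subsystem $A_{n-1}$. The reflections in the elements of $C$ generate a group that fixes $\xi(z)$ and is transitive on $C$, so we may assume $x\in f^\perp$. Since $\Psi\subset\xi(z)^\perp$, we have $x+f\notin\Psi$.

\emph{Type $E_7$.} Write $U_C=N\oplus\F_2n$, where $n$ spans the radical and $N$ is the span of a subset of type $\bar A_7$ containing $x$. The space $N^\perp$ has dimension $4$ and sign $+$, so it contains a singular $f$ with $b(f,n)=1$. Then $C\cap f^\perp$ is the chosen $\bar A_7$. Since $\Psi\subset n^\perp$, we have $x+f\notin\Psi$.

\emph{Type $E_6$.} Put $f:=x'+y$, where $x'\in C\cap x^\perp$ is different from $x$ and $y\in U_C^\perp$ is non-singular. Then $C\cap f^\perp$ has type $A_5+A_1$. The vector $x+f$ lies neither in $U_C$ nor in $U_C^\perp$, so it is not in $\Psi$.

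\emph{Type $E_8$.} Let $y,y'\in C$ be distinct and orthogonal, and put $f:=y+y'$. In suitable coordinates $f=\xi(2e_1)$. Then $C\cap f^\perp$ comes from $D_8$, and modulo $f$ it is the image of $A_7$. By $(*)$, one of $y,y'$ lies in $\Phi$. Suppose that $x\notin\Phi$. Then $\Phi$ contains the subsystem $E_7$ orthogonal to $x$. Among the elements of $C$ not orthogonal to $x$ there is an orthogonal pair, so $\Phi$ contains one such element too. Together with $E_7$ it generates $E_8$, a contradiction.

Thus $\Phi=\Psi$. Finally, consider $\Aff_0\subset\Lambda_0\subset V$. The singular vectors of $\Lambda_0$ form a subspace $T$ of dimension $4$, which extends to a totally singular subspace $T\oplus\F_2f$. As $f\notin\Lambda_0=\Lambda_0^\perp$, no point of $\Aff_0$ is orthogonal to $f$. So $16A_1$ is not extremal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proofmain}
Part (1) follows from Propositions~\ref{prop:dict} and~\ref{prop:count}.

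Consider one of the $16$ embeddings into $L_{26}$ other than {\tt infty}, with root set $\Phi$ and chamber $D$. By Theorem~\ref{thm:BS} and Propositions~\ref{prop:contain}, \ref{prop:ext} and~\ref{prop:rigid}, the set $\Phi$ is maximal and has one of the first twelve types of Table~\ref{tab:max}. Let $G$ be its stabilizer in $\OG(V)$. The preimage of $G$ in $\OG(L_{10},\PP)$ is the semidirect product of $W$ and the stabilizer of $D$. In \cite{BS1}, the order of the latter is called \texttt{gD}, and the number $[\OG(L_{10},\PP):W]$ of Vinberg chambers in $D$ is written as $|\OG(V)|/\texttt{volindex}$. Therefore
\[
|G|=\texttt{volindex}\cdot\texttt{gD}.
\]
By \cite[Table~1.2]{BS1}, this product takes the twelve distinct values shown in Table~\ref{tab:max}. Hence all twelve types occur, and all are maximal.

To match types with names, note that $G$ contains the reflections in $\Phi$. They act on $\Phi$ as the Weyl group of $K$ acts on $\RR(K)/{\pm1}$, so $w$ divides $|G|$. The two values of $|G|$ prime to $5$ must then belong to $2D_4+4A_1$ and $4A_3$, and the power of $3$ tells them apart. In the other ten rows, the list of the numbers $w$ equals the list of the odd parts of $|G|$, so divisibility forces equality. Only $D_9$ and $\bar A_7+2A_2$ remain to be separated. The Weyl group of $D_9$ acts faithfully on $\Phi$ and has order divisible by $2^{15}$, so $D_9$ is \texttt{12B}.

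For {\tt infty}, give $\Z^{\Aff_0}$ the negative of the standard form, and put
\[
R:=\Bigl\{x\in\Z^{\Aff_0}\Bigm|\sum x_a\,a=0\text{ in }\Lambda_0\Bigr\}.
\]
This is an even lattice of rank $16$ and determinant $2^{10}$ without roots. Its dual consists of the vectors $y/2$ for which $y\bmod2$ is an affine function on $\Aff_0$. The support of an affine function has $0$, $8$ or $16$ points, and these points sum to zero. So $2R^\vee\subset R$, and all norms in $R^\vee$ are integers. Thus $q_R$ is a quadratic space of dimension $10$ over $\F_2$. Its sign is $+$ because the signature is divisible by $8$.

Hence $R$ is the orthogonal complement of a primitive embedding $\bS\hookrightarrow L_{26}$, which must be {\tt infty}. The $16$ basis vectors of $\Z^{\Aff_0}$ lie in distinct classes of $A(R)$. So the root set contains $16$ mutually orthogonal vectors, and it is the maximal root set $16A_1$ by \eqref{eq:rank}.

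Together with Proposition~\ref{prop:contain}, this proves (2). In (3), each of (a) and (b) now implies (c) by Propositions~\ref{prop:ext} and~\ref{prop:rigid}. Conversely, (c) implies both by Theorem~\ref{thm:BS}. \qed

\subsection{Siegel's formula}
Let $d\ge17$. Let $(A,q_A)$ be the discriminant form of an even negative-definite lattice of rank $d$, and assume $|A|\le2^{10}$. We average over the classes of pairs $(Q,\phi)$, where $Q$ is such a lattice and $\phi\colon q_Q\cong q_A$, with weights proportional to $1/|\mathrm{Aut}(Q,\phi)|$.

Let $\alpha\in A$ and $t>0$ satisfy $q_A(\alpha)=-t\bmod2$. Siegel's formula with congruence conditions \cite{vdB,Weil} states that the average number of vectors of norm $-t$ in the class $\alpha$ is
\[
\omega_d\,t^{d/2-1}|A|^{-1/2}\,\sigma,\qquad \omega_d:=2\pi^{d/2}/\Gamma(d/2).
\]
Here $\sigma$ is the product of the local densities, that is, the singular series
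\[
\sigma=\sum_{c\ge1}\ \sum_{a\in(\Z/c\Z)^\times}c^{-d}\sum_{y\in Q/cQ}\exp\bigl(2\pi i\,aF(y)/c\bigr),
\]
where $F(y):=((y+y_0)^2+t)/2$ for a representative $y_0\in Q^\vee$ of $\alpha$.

The squared absolute value of the innermost sum is at most $c^d$ times the order of the radical of $Q/cQ$, and so at most $c^d|A|$. Hence, with $\varphi$ denoting Euler's function,
\[
|\sigma-1|\le32\sum_{c\ge2}\varphi(c)\,c^{-17/2}<32\cdot0.003<0.1 .
\]
The average number is therefore at most
\begin{equation}\label{eq:siegel}
1.1\,\omega_d\,t^{d/2-1}|A|^{-1/2}.
\end{equation}
The numbers $\omega_d$ decrease for $d\ge17$, and
\[
\omega_{17}<2.4,\qquad\omega_{20}<0.517,\qquad\omega_{22}<0.163,\qquad\omega_{24}<0.047 .
\]

\subsection{Proof of Theorem~\ref{thm:42}}
Replacing $L$ by $L\oplus E_8$ does not change the root set, because it replaces $P$ by $P\oplus E_8(2)$. So it suffices to prove the next two propositions.

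\begin{proposition}
Every root set $\Phi$ comes from a primitive embedding into $L_{42}$.
\end{proposition}

\begin{proof}
Since $16A_1$ comes from $L_{26}$, we may assume $\rho\le15$. Let $M$ be the lattice \eqref{eq:M}, and put $A:=A(M)$. Then $|A|=2^{10-\rho}|A(K)|$. The radical of $K/2K$ has dimension $\rho-2g$, so $|A(K)|\ge2^{\rho-2g}$. Hadamard's inequality gives $|A(K)|\le2^\rho$. Thus
\[
2^{10-2g}\le|A|\le2^{10}.
\]
Put $d:=32-\rho\ge17$. There exist pairs $(Q,\phi)$ with $Q$ even and negative definite of rank $d$ and $\phi\colon q_Q\cong-q_M$. Each gives a primitive embedding $M\subset L_{42}$, and hence a primitive embedding $\iota$ of $\bS$ with $\Phi(\iota)\supset\Phi$.

Suppose that $\Phi(\iota)\ne\Phi$. Then $L_{42}$ has a root $x=r/2+x_K+x_Q$, where $r\in\RR(L_{10})$, $\bar r\notin\Phi$, $x_K\in K(1/2)\otimes\Q$ and $x_Q\in Q^\vee$. We have $x_K^2+x_Q^2=-1$, and $x_Q\ne0$ because $x\notin M$. There are two cases.
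\begin{itemize}
\item[(i)] $x_K=0$. Then $r/2\in M^\vee$, so $\bar r$ is a non-singular vector of $U^\perp\setminus\Phi$. The vector $x_Q$ has norm $-1$, and its class in $A$ is determined by $\bar r$.
\item[(ii)] $x_K\ne0$. Then $\ip{x_K,v}\ne0$ for some root $v$ of $K$. In $M\otimes\Q$ we have $v^2=-1$ and $2v\in M$, so $|\ip{x_K,v}|\ge1/2$. Hence $0<-x_Q^2\le3/4$.
\end{itemize}
Let $N_1$ and $N_2$ count the vectors of $Q^\vee$ that satisfy the conditions found for $x_Q$ in (i) and (ii), respectively. Both sets are stable under $-1$, so both numbers are even. It is therefore enough to show that the average of $N_1+N_2$ is less than $2$.

Each class of $A$ allows at most one norm in $[-1,0)$, and $|U^\perp|=2^{10-2g-m}$. By \eqref{eq:siegel}, the average of $N_1+N_2$ is at most $1.1\cdot32\,\omega_d$. If $d\ge20$, it is also at most
\[
1.1\,\omega_d\bigl(|U^\perp|\,|A|^{-1/2}+(3/4)^9|A|^{1/2}\bigr)
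\le1.1\,\omega_d\,(2^{5-g-m}+2.41).
\]
Clearly $g+m\ge2$ if $\rho\ge9$, and $g+m=5$ if $\rho\ge11$ by \eqref{eq:rank}. This gives the following bounds:
\[
\begin{array}{ll}
\rho\le8:&1.1\cdot32\cdot0.047<2,\\
\rho=9,10:&1.1\cdot0.163\cdot10.41<2,\\
\rho=11,12:&1.1\cdot0.517\cdot3.41<2 .
\end{array}
\]

Finally, let $13\le\rho\le15$. By \eqref{eq:rank}, both $\Phi$ and $\Phi(\iota)$ have $g=0$. So the root $x_K+x_Q$ of $P$ is orthogonal to $K$, and case (ii) cannot occur. It is thus enough to find a pair with $N_1=0$. Here $|A|=2^{10}$ and $U^\perp=\Lambda_0$, so there are at most three choices for $\bar r$. The average of $N_1$ is at most $1.1\cdot2.4\cdot3/32<2$.
\end{proof}

For $0\le j\le4$, let $E^{(j)}\subset E_8$ be the preimage of $T^\perp$, where $T\subset E_8/2E_8$ is totally singular of dimension $j$. Its discriminant form is the quadratic space over $\F_2$ of dimension $2j$ and sign $+$. It contains a copy of $E^{(4)}\cong E_8(2)$.

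\begin{proposition}
The root set $15A_1$ does not come from a primitive embedding into $L_{34}$.
\end{proposition}

\begin{proof}
Let $\iota\colon\bS\hookrightarrow L_{34}$ be primitive with $\Phi(\iota)\supset\Aff_0\setminus\{p\}$. We show that $p\in\Phi(\iota)$. Lifting the $15$ points to roots of $P$, we see that $L_{34}$ contains the lattice $M$ of \eqref{eq:M} for $K=15A_1$. Here $K(1/2)=\Z^{\Aff_0\setminus\{p\}}$, and
\[
M^\vee=\{\,u/2+y/2\mid u\in L_{10},\ y\in\Z^{\Aff_0\setminus\{p\}},\ y_a\equiv b(\bar u,a)\bmod2\,\}.
\]
Choose a root $r\in L_{10}$ with $\bar r=p$, and let $\delta\in A(M)$ be the class of $r/2$. It has norm $-1$.

For $\alpha=u/2+y/2\in M^\vee$, put $\varepsilon:=b(\bar u,p)\in\{0,1\}$. The support of the affine function $b(\bar u,\cdot)$ on $\Aff_0$ has $0$, $8$ or $16$ points, which sum to zero. Hence $\sum y_aa=\varepsilon p$ and $\sum y_a^2\equiv-\varepsilon\bmod4$. It follows that
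\begin{equation}\label{eq:eps}
2\alpha=\varepsilon\delta\ \text{ in }A(M),\qquad
\alpha^2\equiv\varepsilon/4,\qquad\ip{\alpha,\delta}\equiv\varepsilon/2\pmod\Z .
\end{equation}

Let $M'$ be the primitive closure of $M$ in $L_{34}$. The subgroup $M'/M$ is isotropic. So it does not contain $\delta$, and by \eqref{eq:eps} it is orthogonal to $\delta$. Thus $\delta$ defines a non-zero element of $A(M')$, and some $\alpha\in A(M')$ has $\varepsilon=1$. By \eqref{eq:eps}, we get an orthogonal decomposition
\[
A(M')=(\Z/4\Z)\,\alpha\oplus B,\qquad2\alpha=\delta,
\]
where $B$ is a non-degenerate quadratic space over $\F_2$ of dimension $2j\le8$.

The lattice $M'$ has signature $(1,24)$. The congruence modulo $8$ leaves two possibilities: either $\alpha^2\equiv1/4\bmod2$ and $B$ has sign $+$, or $\alpha^2\equiv5/4\bmod2$ and $B$ has sign $-$. Adding a non-singular vector of $B$ to $\alpha$ turns the second case into the first. Therefore the orthogonal complement $Q$ of $M$ in $L_{34}$ lies in the genus of
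\[
Q_0:=\Z s_0\oplus E^{(j)},\qquad s_0^2=-4 .
\]

Fix an isometry $Q\otimes\Z_2\cong Q_0\otimes\Z_2$. Under it, the sublattice $\Z s_0\oplus E_8(2)$ of $Q_0$ corresponds to a sublattice $Q'\subset Q$ of $2$-power index, which lies in the genus of $(A_1\oplus E_8)(2)$. This genus has only one class. Indeed, a lattice in the genus of $A_1\oplus E_8$ is the complement of $E_7$ in an even unimodular lattice of rank $16$, which must be $E_8\oplus E_8$. So $Q'=\Z s\oplus E_8(2)$ with $s^2=-4$.

Both $s/2$ and $s_0/2$ represent the unique non-zero element of $2A(Q')$, so they are congruent modulo $Q'\otimes\Z_2$. Hence $s/2$ lies in $Q^\vee$ and represents the unique non-zero element of $2A(Q)$. This element is glued to $\delta$. Thus $r/2+s/2$ is a root of $L_{34}$, and $p\in\Phi(\iota)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:42}.

\begin{remark}
Simplicity, and the existence of a refinement coming from $L_{26}$, remain true if non-primitive embeddings are allowed. Let $\bS'\ne\bS$ be the primitive closure of $\bS$ in $L$. As in Proposition~\ref{prop:dict}, each induced hyperplane is orthogonal to a root of $\bS'$ or to a $(-1)$-vector of $\bS'^\vee$, and its reflection extends to $L$. The discriminant form of $\bS'$ is that of some $E^{(j)}$, so $\bS'$ embeds into $L_{26}$ with complement $E^{(j)}\oplus E_8$. Every class of odd norm in $A(E^{(j)})$ contains a $(-1)$-vector, because this is true for the sublattice $E_8(2)$. So this embedding induces all hyperplanes of both kinds.
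\end{remark}

\end{document}
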